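\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bk}{\mathbf k}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bfe}{\mathbf e}

\title{An elementary proof of the Beukers--Vlasenko theorems on Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

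\begin{document}

\begin{abstract}
Beukers and Vlasenko showed that the Picard--Fuchs operators of the simplicial and hyperoctahedral Calabi--Yau families have integral $p$-adic Frobenius structures whose constants are polynomials in $p$-adic zeta values. We give a short proof of both theorems, for the same primes and over the same rings. It splits the summation index of a series solution modulo $p$, and produces the Frobenius structure together with its constants. Neither cohomology nor irreducibility of the operators is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\theta=t\frac{d}{dt}$ and let $L\in\Z[t][\theta]$ be a differential operator of order $n$ with leading coefficient $D(t)$. We say that $L$ is of \emph{MUM-type} if $L\equiv\theta^n \pmod t$. In particular $D(0)=1$. The equation $Ly=0$ then has exactly one basis of solutions
\begin{equation}\label{standard}
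y_i=\sum_{j=0}^i F_j(t)\,\frac{\log^{i-j}t}{(i-j)!},\qquad 0\le i<n,
\end{equation}
with $F_0\in1+t\Q\pow t$ and $F_j\in t\Q\pow t$ for $j>0$. This is the \emph{standard basis}. For a prime $p$ we write $R$ for the $p$-adic completion of $\Z[t,1/D(t)]$, viewed as a subring of $\Z_p\pow t$.

\begin{definition}
A $p$-adic Frobenius structure for $L$ over $R$, with constants $\alpha_0,\ldots,\alpha_{n-1}$, is an operator $\sA=\sum_{j=0}^{n-1}A_j(t)\theta^j\in R[\theta]$ such that $A_0(0)=1$ and
\begin{equation}\label{frobenius}
\sA\bigl(y_i(t^p)\bigr)=p^i\sum_{j=0}^i\alpha_j\,y_{i-j}(t),\qquad 0\le i<n.
\end{equation}
\end{definition}

A conjecture of Candelas, de la Ossa and van Straten \cite[\S4.4]{COS} predicts that $\alpha_1=\alpha_2=0$ and $\alpha_3\in\Q\,\zeta_p(3)$ for Calabi--Yau operators of order $4$. Shapiro \cite{Sh09,Sh12} treated the quintic. Beukers and Vlasenko \cite[Theorems 1.4 and 1.5]{BV} determined the constants for two families of operators of arbitrary order, and these are the theorems we prove again here.

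They involve Morita's function $\Gamma_p$, the continuous extension to $\Z_p$ of $N\mapsto(-1)^N\prod_{0<a<N,\,p\nmid a}a$. Zeta values enter through the classical expansion
\begin{equation}\label{zeta}
\log\Gamma_p(x)=\Gamma_p'(0)\,x-\sum_{k\ge2}\frac{\zeta_p(k)}{k}\,x^k,
\end{equation}
see \cite[\S58 and \S61]{Sch}. We need \eqref{zeta} only to rewrite the answers.

The first operator belongs to the \emph{simplicial family} $x_1+\cdots+x_n+(x_1\cdots x_n)^{-1}=1/t$.

\begin{theorem}\label{main1}
Let $p>n+1$. Then
\[
L=\theta^n-((n+1)t)^{n+1}(\theta+1)\cdots(\theta+n)
\]
has a $p$-adic Frobenius structure over $R$ in which $\alpha_j$ is the coefficient of $x^j$ in
\[
\frac{\Gamma_p(x)}{\Gamma_p(x/(n+1))^{n+1}}.
\]
\end{theorem}

The second belongs to the \emph{hyperoctahedral family} $\sum_{i=1}^n(x_i+x_i^{-1})=1/t$, with period
\begin{equation}\label{period}
\sum_{k_1,\ldots,k_n\ge0}\frac{(2k_1+\cdots+2k_n)!}{(k_1!\cdots k_n!)^2}\;t^{2k_1+\cdots+2k_n}.
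\end{equation}
To write it down, put $M_0=1$, $M_1=\theta$ and
\begin{align}
M_{j+1}&=\theta M_j-4j(n+1-j)\,t^2(\theta+1)(\theta+2)M_{j-1},\qquad 1\le j\le n,\label{recursion}\\
H&=M_n-4n\,t^2(\theta+1)M_{n-1}.\notag
\end{align}
By induction $M_j$ has order $j$ and $M_j\equiv\theta^j\pmod t$. So $H$ has order $n$ and is of MUM-type. We will see in Section~\ref{sec:hyper} that it annihilates \eqref{period}. For $n=4$ one finds
\[
H=\theta^4-16t^2(\theta+1)^2(5\theta^2+10\theta+8)+1024t^4(\theta+1)(\theta+2)^2(\theta+3),
\]
in agreement with the operator displayed in \cite[\S1]{BV}.

\begin{theorem}\label{main2}
Let $p>n$. Let $L$ be $H$, or any operator $\rho(t)H\in\Z[t][\theta]$ with $\rho\in\Q(t)$ and $D(0)=1$. Then $L$ has a $p$-adic Frobenius structure over $R$ in which $\alpha_j$ is the coefficient of $x^j$ in
\[
\Gamma_p(x)\,e^{-\Gamma_p'(0)x}=\exp\Bigl(-\sum_{k\ge2}\frac{\zeta_p(k)}k\,x^k\Bigr).
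\]
\end{theorem}

\begin{remark}\upshape
In \cite{BV} this is stated for an operator $L\in\Z[t][\theta]$ from \cite{IN} which has order $n$, satisfies $D(0)=1$, annihilates \eqref{period}, and is \emph{assumed irreducible} in $\Q(t)[\theta]$. Left ideals of $\Q(t)[\theta]$ are principal, so such an $L$ generates the annihilator of \eqref{period}. Since $H$ lies in this annihilator and has order $n$, we get $L=\rho H$. Thus Theorem~\ref{main2} contains the theorem of \cite{BV}, and for the explicit operator $H$ it holds unconditionally for every $n$.
\end{remark}

For $n=4$ both theorems give $\alpha_1=\alpha_2=0$, while $\alpha_3$ is $-\frac8{25}\zeta_p(3)$ and $-\frac13\zeta_p(3)$ respectively.

The proof in \cite{BV} takes the existence of $\sA$ from \cite{IN}, where it comes from the Cartier operator on a module of differential forms. The constants are then extracted from supercongruences, which rest on the higher Hasse--Witt conditions and the decomposition theorem of \cite{DCIII}. For hypergeometric operators there is a second route. Kedlaya \cite{Ked} computed the value at $t=0$ of Dwork's Frobenius structure for distinct local exponents, and Asakura and Hagihara \cite{AH} extended his formula to repeated exponents. Their work is the closest to ours, since they also present the Frobenius structure as an operator of infinite order reduced modulo $L$. They obtain it from Dwork's exponential and GKZ systems, and reduce it by a theorem of Miyatani on arithmetic $\mathcal D$-modules. This covers many more hypergeometric operators than Theorem~\ref{main1}, but does not cover the hyperoctahedral family. Related results on $p$-adic Gamma classes and quantum connections are in \cite{BPS,BLP}.

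Our argument works directly on a series $Y$ which generates the standard basis. The quotient of its coefficients with indices $p\bk+\bfr$ and $\bk$, suitably normalized, is a $p$-adic analytic function of $\bk$ built from $\Gamma_p$. Weighting the terms of $Y$ by a polynomial in $\bk$ amounts to applying a differential operator. Expanding the analytic function therefore gives an operator which carries $Y(t^p)$ to $Y(t)$, and the normalizing factor displays the constants.

The ingredients have precedents. The series $Y$ is the Frobenius method with nilpotent exponents, familiar from mirror symmetry \cite{Giv}. Comparing the coefficients with indices $pk+r$ and $k$ is the starting point of congruences of Dwork \cite{Dw} and Gessel \cite{Ges}. Lemma~\ref{gamma} is a quantitative form of the analyticity of $\Gamma_p$ due to Morita \cite{Mor}. The rules in Lemma~\ref{rules} are used for the series \eqref{period} in \cite[\S4]{BV}, and \eqref{recursion} is a variant of the recursion for symmetric powers of the Bessel operator, see \cite{BS}. Everything we need from these sources is proved below.

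\section{Construction of the Frobenius structure}\label{sec:construction}

In this section $p>n$ is an odd prime. We treat both families together by putting
\[
(d,m)=(n+1,1)\ \text{ in the simplicial case},\qquad (d,m)=(2,n)\ \text{ in the hyperoctahedral case}.
\]
Bold letters denote $m$-tuples, $|\bk|=k_1+\cdots+k_m$, and $\bfe_i$ is the $i$-th unit vector. Let
\[
B=\Q_p[\eps_1,\ldots,\eps_m]/(\eps_1^d,\ldots,\eps_m^d),\qquad x=d\,|\beps|\in B.
\]
The elements of $B$ which are symmetric in the $\eps_i$ form the ring $\Q_p[x]/(x^{n+1})$. This is clear for $m=1$. For $d=2$ it holds because $x^j$ is $2^jj!$ times the $j$-th elementary symmetric function of the $\eps_i$.

Write $[z]_N=(z+1)(z+2)\cdots(z+N)$ and $t^x=\exp(x\log t)$, and define
\[
c_\bk(\bX)=\frac{[\,d|\bX|\,]_{d|\bk|}}{[X_1]_{k_1}^d\cdots[X_m]_{k_m}^d},
\qquad
Y(t,x)=\sum_{\bk\ge\mathbf 0}c_\bk(\beps)\,t^{d|\bk|+x}.
\]
The sum is symmetric in the $\eps_i$, so $Y=\sum_{i=0}^n y_i(t)x^i$. Since $c_{\mathbf 0}=1$, these $y_i$ have the shape \eqref{standard}.

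Let $\Z_p\{\bX\}$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$. Its elements can be evaluated at points with coordinates in $\Z_p[\beps]\subset B$. For $P\in\Z_p\{\bX\}$ put
\[
\br P=\operatorname{Av}\sum_{\bk\ge\mathbf 0}P(\bk+\beps)\,c_\bk(\beps)\,t^{d|\bk|+x},
\]
where $\operatorname{Av}$ is the average over all permutations of the $\eps_i$. Then $\br1=Y$. If $P=\sum g_\bu\bX^\bu$, then $\br P=\sum g_\bu\br{\bX^\bu}$, with $p$-adic convergence of the coefficient of each power of $t$.

\begin{lemma}\label{rules}
The series $\br P$ does not change when the variables of $P$ are permuted. With $T=t^d[\theta]_d=\theta\,t^d[\theta]_{d-1}$ we have
\[
\theta\br P=\br{\,d|\bX|\,P\,},\qquad \br{X_i^dP(\bX)}=T\br{P(\bX+\bfe_i)}.
\]
\end{lemma}

\begin{proof}
After reindexing the sum, a permutation of the variables becomes a permutation of the $\eps_i$, which $\operatorname{Av}$ absorbs. The first formula holds because $d|\bk|+x=d|\bk+\beps|$. In $\br{X_i^dP}$ the terms with $k_i=0$ vanish, as $\eps_i^d=0$. In the other terms replace $\bk$ by $\bk+\bfe_i$ and use
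\[
(k_i+1+\eps_i)^d\,c_{\bk+\bfe_i}(\beps)=[\,d|\bk|+x\,]_d\;c_\bk(\beps).\qedhere
\]
\end{proof}

The next lemma is our only $p$-adic estimate. Consider the subring
\[
\Lambda=\Z_p[p\bX]+p^{p-2}\,\Z_p\{\bX\}\subset\Z_p\{\bX\},
\]
in any number of variables. In an element of $\Lambda$ the coefficient of $\bX^\bu$ is divisible by $p^{\min(|\bu|,\,p-2)}$.

\begin{lemma}\label{gamma}
There is a unit $G(X)$ of $\Lambda$ such that $G(z)=\Gamma_p(pz)$ for all $z\in\Z_p$ and
\begin{equation}\label{shift}
G(X+1)=-[pX]_{p-1}\,G(X).
\end{equation}
\end{lemma}

\begin{proof}
By Wilson's theorem $-[pX]_{p-1}\equiv1\pmod p$. The logarithm of this polynomial is $\sum_{k\ge0}b_kX^k$, where
\[
b_0=\log(-(p-1)!)\in p\Z_p,\qquad b_k=-\frac{(-p)^k}{k}\sum_{a=1}^{p-1}a^{-k}\quad(k\ge1).
\]
Let $S_k$ be the polynomial with $S_k(0)=0$ and $S_k(X+1)-S_k(X)=X^k$. It is integer-valued of degree $k+1$, so $(k+1)!\,S_k\in\Z[X]$.

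If $k\le p-2$, then $S_k\in\Z_p[X]$ and $p^{k+1}\mid b_k$, because $\sum_a a^{-k}\equiv0\pmod p$ for $1\le k\le p-2$. Hence $b_kS_k\in pX\,\Z_p[pX]$. If $k\ge p-1$, the coefficients of $b_kS_k$ have valuation at least
\[
k-\ord_pk-\ord_p\bigl((k+1)!\bigr)\ \ge\ k\Bigl(1-\frac1p-\frac1{p-1}\Bigr)\ >\ p-3,
\]
and the middle expression tends to infinity with $k$. So $\ell=\sum_k b_kS_k$ converges to an element of $\Lambda\cap p\Z_p\{X\}$.

Now $\ell^j/j!$ lies in $\Lambda$ for $j<p$. For $j\ge p$ it lies in $\frac{p^j}{j!}\Z_p\{X\}\subset p^{p-1}\Z_p\{X\}$, and it tends to $0$. Thus $G=\exp(\ell)$ and $1/G=\exp(-\ell)$ lie in $\Lambda$. By construction $G(0)=1$ and \eqref{shift} holds. This gives $G(N)=\Gamma_p(pN)$ for all integers $N\ge0$, and hence on $\Z_p$ by continuity.
\end{proof}

We come to the main identity. Applying the Taylor series of $\Gamma_p$ at $0$ to nilpotent arguments, define
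\begin{equation}\label{alpha}
\alpha(x)=\sum_{j=0}^n\alpha_jx^j=\frac{\Gamma_p(x)}{\Gamma_p(\eps_1)^d\cdots\Gamma_p(\eps_m)^d}\in B.
\end{equation}

\begin{lemma}\label{splitting}
There are series $P_\bfr\in\Lambda$, indexed by $\bfr\in\{0,\ldots,p-1\}^m$, such that
\[
\alpha(px)\,Y(t,px)=\sum_\bfr t^{d|\bfr|}\,\br{P_\bfr}(t^p).
\]
\end{lemma}

\begin{proof}
Put
\[
\Phi(\bX)=\frac{G(d|\bX|)}{G(X_1)^d\cdots G(X_m)^d},\qquad P_\bfr(\bX)=\Phi(\bX)\,c_\bfr(p\bX).
\]
By Lemma~\ref{gamma} we have $\Phi\in\Lambda$ and $\Phi(\beps)=\alpha(px)$. The denominator of $c_\bfr(p\bX)$ is a product of factors $a+pX_i$ with $0<a<p$, which are units of $\Lambda$. So $P_\bfr\in\Lambda$.

Let $z\in\Z_p[\beps]$ and $k,r\ge0$. In the product $[pz]_{pk+r}$, the factors $pz+p,\,pz+2p,\ldots,pz+pk$ contribute $p^k[z]_k$. Applying \eqref{shift} to the block of $p-1$ factors preceding each of them, we get
\[
[pz]_{pk+r}=(-p)^k\,[z]_k\,\frac{G(z+k)}{G(z)}\,[p(z+k)]_r .
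\]
Use this with $(z,k,r)=(x,d|\bk|,d|\bfr|)$ in the numerator of $c_{p\bk+\bfr}(p\beps)$, and with $(z,k,r)=(\eps_i,k_i,r_i)$ in the denominator. The powers of $-p$ cancel, and what remains is
\[
\Phi(\beps)\,c_{p\bk+\bfr}(p\beps)=P_\bfr(\bk+\beps)\,c_\bk(\beps).
\]
Multiply by $t^{d|p\bk+\bfr|+px}=t^{d|\bfr|}(t^p)^{d|\bk|+x}$ and sum over $\bk$ and $\bfr$. The left side becomes $\alpha(px)Y(t,px)$. It is symmetric in the $\eps_i$, so applying $\operatorname{Av}$ gives the lemma.
\end{proof}

\begin{proposition}\label{criterion}
Let $L\in\Z[t][\theta]$ be of MUM-type and of order $n$. Suppose that
\begin{itemize}
\item[(i)] $LY\equiv0\pmod{x^n}$;
\item[(ii)] for every $\bu\ge\mathbf 0$ there is $Q_\bu\in\Z_p[t][\theta]$ of order at most $|\bu|$ with $\br{\bX^\bu}=Q_\bu Y$.
\end{itemize}
Then $L$ has a $p$-adic Frobenius structure over $R$ whose constants are given by \eqref{alpha}.
\end{proposition}

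\begin{proof}
By (i), the coefficients $y_0,\ldots,y_{n-1}$ of $Y$ are the standard basis of $L$. Taking the remainder of $Q_\bu$ on right division by $L$, we obtain
\[
\br{\bX^\bu}\equiv\sum_{j=0}^{\min(|\bu|,\,n-1)}q_{\bu,j}(t)\,\theta^jY\pmod{x^n},\qquad q_{\bu,j}\in\Z_p[t,1/D(t)].
\]
Write $P_\bfr=\sum_\bu g_{\bfr,\bu}\bX^\bu$ and define, for $0\le j<n$,
\[
A_j(t)=\sum_\bfr\sum_{|\bu|\ge j}p^{-j}g_{\bfr,\bu}\;t^{d|\bfr|}\,q_{\bu,j}(t^p).
\]
Here $q_{\bu,j}(t^p)\in R$, since $D(t^p)\equiv D(t)^p\pmod p$ is a unit of $R$. The numbers $p^{-j}g_{\bfr,\bu}$ tend to $0$, and they lie in $\Z_p$ because $P_\bfr\in\Lambda$ and $j\le\min(|\bu|,p-2)$. Hence $A_j\in R$.

Let $\sA=\sum_jA_j\theta^j$. As $(\theta^jY)(t^p,x)=p^{-j}\theta^j\bigl(Y(t^p,x)\bigr)$, Lemma~\ref{splitting} now reads
\[
\sA\bigl(Y(t^p,x)\bigr)\equiv\alpha(px)\,Y(t,px)\pmod{x^n}.
\]
The coefficient of $x^i$ in this congruence is \eqref{frobenius}. Taking $i=0$ and $t=0$ gives $A_0(0)=\alpha_0=1$.
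\end{proof}

\section{The simplicial case}\label{sec:simplicial}

Here $m=1$ and $d=n+1$.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{rules} we have $\br{X^u}=(\theta/d)^uY$. Since $p>d$, this is condition (ii) of Proposition~\ref{criterion}.

The same lemma gives $\br{X^d}=TY$, so $\theta LY=(\theta^d-d^dT)Y=0$. As $L$ is of MUM-type, we can write
\[
LY=x^nt^x+\sum_{N\ge1}a_Nt^{N+x},\qquad a_N\in B.
\]
Applying $\theta$ gives $(N+x)a_N=0$, and so $a_N=0$ for all $N\ge1$. Thus $LY=x^nt^x$, and (i) holds.

Finally $\eps_1=x/(n+1)$, so \eqref{alpha} is $\Gamma_p(x)/\Gamma_p(x/(n+1))^{n+1}$.
\end{proof}

\section{The hyperoctahedral case}\label{sec:hyper}

Here $m=n$, $d=2$ and $T=t^2(\theta+1)(\theta+2)=\theta\,t^2(\theta+1)$. The series $y_0$ is \eqref{period}.

\begin{lemma}\label{squarefree}
We have $M_jY=2^j\frac{n!}{(n-j)!}\br{X_1\cdots X_j}$ for $0\le j\le n$, and $HY=x^nt^x$. In particular $Hy_0=0$.
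\end{lemma}

\begin{proof}
Multiply $X_1\cdots X_j$ by $X_1+\cdots+X_n$. We get $n-j$ squarefree monomials of degree $j+1$, and $j$ monomials which are a square $X_i^2$ times $j-1$ other distinct variables. By Lemma~\ref{rules},
\[
\theta\br{X_1\cdots X_j}=2(n-j)\br{X_1\cdots X_{j+1}}+2j\,T\br{X_1\cdots X_{j-1}},\qquad 0\le j\le n,
\]
where terms with coefficient zero are omitted. Put $E_j=2^j\frac{n!}{(n-j)!}\br{X_1\cdots X_j}$ for $j\le n$, and $E_{n+1}=0$. Then $E_0=Y$, $E_1=\theta Y$ and
\[
E_{j+1}=\theta E_j-4j(n+1-j)\,TE_{j-1},\qquad 1\le j\le n.
\]
This is the recursion \eqref{recursion}, so $E_j=M_jY$ for $0\le j\le n+1$. Since $M_{n+1}=\theta H$, we get $\theta HY=0$. As in Section~\ref{sec:simplicial}, this implies $HY=x^nt^x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Comparing leading coefficients in $L=\rho H$ shows that $\rho(0)=1$. So $L$ is of MUM-type, and Lemma~\ref{squarefree} gives condition (i) of Proposition~\ref{criterion}.

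Let $p$ be odd. We prove (ii) by induction on $|\bu|$. If $\bX^\bu$ is squarefree of degree $j$, take $Q_\bu=\frac{(n-j)!}{2^jn!}M_j$, which is $p$-integral because $p>n$. Otherwise $\bX^\bu=X_i^2P$ for a monomial $P$, and
\[
\br{\bX^\bu}=T\br{P(\bX+\bfe_i)}.
\]
The polynomial $P(\bX+\bfe_i)\in\Z[\bX]$ has degree $|\bu|-2$ and $T\in\Z[t][\theta]$ has order $2$, which completes the induction.

Since $\eps_i^2=0$, we have $\Gamma_p(\eps_i)=1+\Gamma_p'(0)\eps_i=e^{\Gamma_p'(0)\eps_i}$. Hence \eqref{alpha} is $\Gamma_p(x)e^{-\Gamma_p'(0)x}$, as claimed.

The prime $p=2$ occurs only for $n=1$. Then $y_0=(1-4t^2)^{-1/2}$, and the only assertion is that $A_0=y_0(t)/y_0(t^2)$ lies in $R$. It does, because $A_0=(1+2t^2)(1+8w)^{1/2}$ with $w=t^4/(1-2t^2-8t^4)\in R$, and this binomial series converges in $R$.
\end{proof}

\end{document}
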